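\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, total={160mm,240mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cyclotomic subgroups of $K_2$ of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cyclotomic elements are the torsion elements $\{a,\Phi_n(a)\}$ of $K_2$ of a field, where $\Phi_n$ is the $n$th cyclotomic polynomial.
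  Xu and Sun conjectured that, for a number field and a prime $p>5$, no subgroup of order $p$ consists of such elements.
  We disprove this for every $p$.
  More generally, for all $n\geq 3$ and $r\geq 1$ we construct infinitely many totally real fields over which $\Phi_n$ is irreducible and the cyclotomic elements contain a group $(\Z/n\Z)^r$.
  We also show that in characteristic zero every finite subgroup of $K_2$ of odd prime exponent $p$ becomes cyclotomic in an extension of degree prime to $p$.
  Assuming the $abc$ conjecture, we prove that a fixed number field has only finitely many cyclotomic subgroups for each prime $p\geq 11$.
\end{abstract}

\section{Introduction}
The group $K_2(F)$ of a field $F$, which we write additively, is generated by symbols $\{a,b\}$ with $a,b\in F^\times$, subject to bimultiplicativity and the Steinberg relation
\begin{align}\label{eq:steinberg}
  \{a,1-a\}=0 \quad\text{for $a\neq 0,1$}.
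\end{align}
If $F$ contains a primitive $n$th root of unity $\zeta$, its $n$-torsion subgroup has a simple description:
\begin{align}\label{eq:suslin}
  K_2(F)[n]=\bigl\{\,\{\zeta,b\} \mid b\in F^\times \bigr\}.
\end{align}
This is due to Tate \cite{Tate} for global fields and to Suslin \cite{Suslin} in general.

To obtain torsion elements without roots of unity, Browkin \cite{Browkin} introduced the \emph{cyclotomic elements}
\begin{align*}
  c_n(a)\coloneqq\{a,\Phi_n(a)\}\in K_2(F)[n],
\end{align*}
where $\Phi_n$ is the $n$th cyclotomic polynomial and $a\in F$ satisfies $a\Phi_n(a)\neq0$.
We denote the set of these elements by $G_n(F)$.
Browkin showed that $G_n(F)$ is a group for $n=1,2,3,4,6$ and $F\neq\mathbb{F}_2$, and conjectured that it is not a group for other $n$.
Qin \cite{Qin} confirmed this for $G_5(\Q)$ and $G_7(\Q)$.
Xu and Liu \cite{XuLiu} confirmed it for number fields when $n\neq4,8,12$ is not squarefree.
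Over local fields the conjecture fails \cite{XuQin,Guo}, so it is understood as a statement about global fields.

A subgroup of $K_2(F)$ contained in $G_n(F)$ is called a \emph{cyclotomic subgroup}.
Xu and Sun \cite{XuSun} studied such subgroups over rational function fields and number fields, and proposed the following strengthening of Browkin's conjecture.\footnote{The wording is a paraphrase and has not been collated with \cite{XuSun}. Theorem \ref{thm:main} refutes the statement also under the additional hypothesis that $\Phi_p$ is irreducible over $F$.}

\begin{conjecture}\label{conj:XS}
  If $F$ is a number field and $p>5$ is a prime, then $G_p(F)$ contains no subgroup of order $p$.
\end{conjecture}

In this paper, we show that Conjecture \ref{conj:XS} is false for every $p$.
A first example is the field $\Q(\zeta)$, where $\zeta$ has order $p$.
Since $\Phi_p(-\zeta^k)=2/(1+\zeta^k)$, the relation \eqref{eq:steinberg} gives
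\begin{align}\label{eq:first example}
  c_p(-\zeta^k)=\{-1,2\}+k\{\zeta,2\}-\{-\zeta^k,1+\zeta^k\}=k\{\zeta,2\}
\end{align}
for all $k\in\Z$.
The element $\{\zeta,2\}$ has order $p$, because its tame symbol at a prime above $2$ is the residue of $\zeta$.

The example \eqref{eq:first example} uses the roots of $\Phi_p$, whereas cyclotomic elements were designed for fields that lack them.
The substantial question is therefore whether Conjecture \ref{conj:XS} holds when $\Phi_p$ is irreducible over $F$.
Our main result (Theorem \ref{thm:main}) says that it does not, even for totally real fields.
In fact, for every $n\geq3$ and $r\geq1$, the set $G_n(F)$ contains a group $(\Z/n\Z)^r$ for infinitely many totally real fields $F$ over which $\Phi_n$ is irreducible.

The proof rests on the \emph{cyclic quantum dilogarithm}.
Calegari, Garoufalidis, and Zagier \cite{CGZ} used this function to write down classes in $H^1(F,\mu_n^{\otimes2})$ as Kummer classes over $F(\mu_n)$, and we adopt their point of view.
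In Section \ref{section:cohomology} we lift $c_n(a)$ to such a class, using Tate's description of $K_2$ by Galois cohomology.
At a prime congruent to $1$ modulo $n$ these lifts take every possible local value, as we check in Appendix \ref{appendix:local}.
We can therefore impose any finite addition table on cyclotomic elements by a field extension in which prescribed primes of this kind split completely.
The tame symbols at those primes keep the resulting group from collapsing.
This is carried out in Section \ref{section:subgroups}.
There we also prove that $G_n(F)=K_2(F)[n]$ for every large field of characteristic zero containing $\mu_n$, and deduce that any finite subgroup of odd prime exponent $p$ becomes cyclotomic in an extension of degree prime to $p$ (Corollary \ref{cor:prime to p}).

Section \ref{section:finiteness} concerns what remains of Conjecture \ref{conj:XS} when the field is fixed.
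Under the $abc$ conjecture, there are only finitely many cyclotomic subgroups for each prime $p\geq11$ (Theorem \ref{thm:finite}).
This is the only conditional result of the paper.
We do not decide Conjecture \ref{conj:XS} for $F=\Q$, and our examples do not contradict Browkin's conjecture for number fields.

\section{Cyclotomic elements and Galois cohomology}
\label{section:cohomology}
Throughout the paper $n\geq3$, and all fields whose $K_2$ we consider have characteristic zero.
For a discrete valuation $v$, the tame symbol is the homomorphism given by
\begin{align*}
  \partial_v\{a,b\}\coloneqq(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)} \bmod v .
\end{align*}

\subsection{The cyclic quantum dilogarithm}
For a primitive $n$th root of unity $\zeta$, we set
\begin{align}\label{eq:D}
  D_\zeta(x)\coloneqq\prod_{\substack{1\leq t<n\\ \gcd(t,n)=1}}(1-\zeta^tx)^t .
\end{align}
For prime $n$ this is the cyclic quantum dilogarithm of \cite{CGZ}.
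For composite $n$ we have kept only the factors that divide $\Phi_n(x)$.

\begin{proposition}\label{prop:split}
  If $\zeta\in F$, then $c_n(a)=-\{\zeta,D_\zeta(a)\}$ for every $a\in F$ with $a\Phi_n(a)\neq0$.
\end{proposition}
\begin{proof}
  We have $\Phi_n(a)=\prod_t(1-\zeta^ta)$, with $t$ as in \eqref{eq:D}.
  Applying \eqref{eq:steinberg} to $\zeta^ta$ gives
  \begin{align}\label{eq:factor}
    \{a,1-\zeta^ta\}=-t\{\zeta,1-\zeta^ta\}.
  \end{align}
  The assertion is the sum of these identities.
\end{proof}

\subsection{Lifts of cyclotomic elements}
Put $T(i)\coloneqq\prod_{l\mid n}\Z_l(i)$, where $l$ runs over primes, and $M\coloneqq\mu_n^{\otimes2}$.
We use continuous Galois cohomology, and write $\Gamma_F$ for the absolute Galois group of $F$.
For $b\in F^\times$, let $\kappa(b)\in H^1(F,T(1))$ be the Kummer class, and let $\bar\kappa(b)\in H^1(F,\mu_n)$ be its reduction.
We write $\beta$ for the connecting homomorphisms of the exact sequences
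\begin{align*}
  0\longrightarrow T(i)\xrightarrow{\ n\ }T(i)\longrightarrow\mu_n^{\otimes i}\longrightarrow0 \quad\text{for $i=1,2$}.
\end{align*}
They commute with restriction and corestriction.
We need the following result of Tate, applied to each prime $l$ dividing $n$.

\begin{theorem}[{\cite[Theorems 3.1 and 5.4]{Tate}}]\label{thm:tate}
  For a number field $F$, the formula $h\{a,b\}=\kappa(a)\cup\kappa(b)$ defines a homomorphism $h:K_2(F)\to H^2(F,T(2))$, and $h$ is injective on $K_2(F)[n]$.
\end{theorem}

Let $L\coloneqq\Q(\zeta)$.
For $a\in\Q^\times$ we define
\begin{align}\label{eq:d}
  d(a)\coloneqq\Cor_{L/\Q}\bigl(\zeta\cup\bar\kappa(1-\zeta a)\bigr)\in H^1(\Q,M),
\end{align}
where $\zeta$ is regarded as an element of $H^0(L,\mu_n)$.

\begin{proposition}\label{prop:lift}
  Let $a\in\Q^\times$.
  \begin{enumerate}
    \item[(1)] We have $nc_n(a)=0$ in $K_2(\Q)$, and $h(c_n(a))=-\beta(d(a))$.
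    \item[(2)] The restriction of $d(a)$ to $L$ is $\zeta\cup\bar\kappa(D_\zeta(a))$.
    \item[(3)] The restriction of $d(a)$ to $\mathbb{R}$ is zero.
  \end{enumerate}
\end{proposition}
\begin{proof}
  We have $\Phi_n(a)=N_{L/\Q}(1-\zeta a)$.
  By the projection formula and \eqref{eq:factor}, the element $c_n(a)$ is the transfer of $-\{\zeta,1-\zeta a\}$, so it is killed by $n$.

  We next check that $\beta(\zeta)=\kappa(\zeta)$ in $H^1(L,T(1))$.
  Lift $\zeta$ to a system $x=(x_m)\in T(1)=\varprojlim\mu_m$ with $x_n=\zeta$, where $m$ runs over the powers of $n$.
  For $\sigma\in\Gamma_L$ we have $\sigma(x)/x=y_\sigma^n$, where $y_\sigma=(\sigma(x_{nm})/x_{nm})_m\in T(1)$.
  Thus $\sigma\mapsto y_\sigma$ represents $\beta(\zeta)$.
  It also represents $\kappa(\zeta)$, since the $x_{nm}$ are compatible $m$th roots of $\zeta$.
  It follows that $\beta(\zeta\cup\bar\kappa(b))=\kappa(\zeta)\cup\kappa(b)$ for all $b\in L^\times$.
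  Using the projection formula in cohomology and \eqref{eq:factor}, we obtain
  \begin{align*}
    h(c_n(a))
    =\Cor_{L/\Q}\bigl(\kappa(a)\cup\kappa(1-\zeta a)\bigr)
    =-\Cor_{L/\Q}\bigl(\kappa(\zeta)\cup\kappa(1-\zeta a)\bigr)
    =-\beta(d(a)).
  \end{align*}
  This proves (1).

  Since $L/\Q$ is Galois, $\Res\circ\Cor$ is the sum over $\Gal(L/\Q)$.
  Hence the restriction of $d(a)$ to $L$ is
  \begin{align*}
    \sum_t\zeta^t\cup\bar\kappa(1-\zeta^ta)=\zeta\cup\bar\kappa(D_\zeta(a)),
  \end{align*}
  which is (2).
  The field $L$ is totally imaginary.
  By the double coset formula, the restriction of $d(a)$ to $\mathbb{R}$ is a sum of corestrictions from $H^1(\mathbb{C},M)=0$, which gives (3).
\end{proof}

\section{Cyclotomic subgroups}
\label{section:subgroups}

\subsection{Totally real fields}
We now prove the main result.

\begin{theorem}\label{thm:main}
  Let $n\geq3$ and $r\geq1$.
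  There are infinitely many totally real number fields $F$ of degree $n^{n^r}$ such that $\Phi_n$ is irreducible over $F$ and $G_n(F)$ contains a subgroup of $K_2(F)$ isomorphic to $(\Z/n\Z)^r$.
  Moreover, every element of this subgroup is of the form $c_n(a)$ with $a$ a rational integer.
\end{theorem}
\begin{proof}
  Let $\Lambda\coloneqq\{0,1,\dots,n-1\}^r$.
  Choose distinct primes $\ell_1,\dots,\ell_r$ and $q_\lambda$ ($\lambda\in\Lambda$), all congruent to $1$ modulo $n$.
  For each prime $\ell$ among these, fix an embedding $\overline{\Q}\to\overline{\Q}_\ell$.
  It maps $L$ into $\Q_\ell$, and so defines a valuation $\ord_\ell$ of $L$.
  The corresponding decomposition group in $\Gamma_\Q$ is contained in $\Gamma_L$.

  By Proposition \ref{prop:local}, there are positive integers $b_1,\dots,b_r$ such that
  \begin{align}\label{eq:b}
    \ord_{\ell_j}D_\zeta(b_i)\equiv\delta_{ij} \pmod n .
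  \end{align}
  By the same proposition, for each $\lambda\in\Lambda$ there is a positive integer $a_\lambda$ such that the number
  \begin{align*}
    u_\lambda\coloneqq D_\zeta(a_\lambda)\prod_{i=1}^rD_\zeta(b_i)^{-\lambda_i}\in L^\times
  \end{align*}
  satisfies
  \begin{alignat}{2}
    \label{eq:u at l}
    &u_\lambda\in\Q_{\ell_j}^{\times n} &\quad&\text{for $j=1,\dots,r$},\\
    \label{eq:u at q}
    &\ord_{q_\nu}u_\lambda\equiv\delta_{\lambda\nu}\pmod n &&\text{for $\nu\in\Lambda$}.
  \end{alignat}
  We consider the classes
  \begin{align*}
    \xi_\lambda\coloneqq d(a_\lambda)-\sum_{i=1}^r\lambda_id(b_i)\in H^1(\Q,M),
  \end{align*}
  and choose a continuous cocycle $z:\Gamma_\Q\to M^\Lambda$ representing $(\xi_\lambda)_{\lambda\in\Lambda}$.
  The formula
  \begin{align}\label{eq:action}
    \sigma*m\coloneqq\sigma(m)+z(\sigma)
  \end{align}
  defines a continuous action of $\Gamma_\Q$ on the finite set $M^\Lambda$.
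  Let $F$ be the fixed field of the stabilizer of $0$, so that $\Gamma_F=\{\sigma\mid z(\sigma)=0\}$.

  We first determine the degree of $F$.
  The group $\Gamma_L$ acts trivially on $M$.
  By Proposition \ref{prop:lift} (2), the restriction of $z$ to $\Gamma_L$ is therefore the homomorphism
  \begin{align}\label{eq:z on L}
    z(\sigma)=\biggl(\zeta\otimes\frac{\sigma(u_\lambda^{1/n})}{u_\lambda^{1/n}}\biggr)_{\lambda\in\Lambda}.
  \end{align}
  By \eqref{eq:u at q}, the $u_\lambda$ form a basis of a free $\Z/n\Z$-submodule of $L^\times/L^{\times n}$.
  Kummer theory shows that \eqref{eq:z on L} is surjective, so $\Gamma_L$ is transitive for the action \eqref{eq:action}.
  Hence $M^\Lambda$ is isomorphic, as a $\Gamma_\Q$-set, to the set of embeddings $F\to\overline{\Q}$, and
  \begin{align*}
    [FL:L]=[F:\Q]=n^{n^r}.
  \end{align*}
  Thus $F$ and $L$ are linearly disjoint, which means that $\Phi_n$ is irreducible over $F$.

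  We turn to the local behavior of $F$.
  A complex conjugation $\tau$ acts on $\mu_n$ by inversion, and so acts trivially on $M=\mu_n^{\otimes2}$.
  The only coboundary on $\{1,\tau\}$ is then zero, and Proposition \ref{prop:lift} (3) gives $z(\tau)=0$.
  Hence $\tau$ fixes every point for the action \eqref{eq:action}, and $F$ is totally real.
  By \eqref{eq:u at l} and \eqref{eq:z on L}, the chosen decomposition group at $\ell_j$ also fixes every point.
  Hence $\ell_j$ splits completely in $F$.
  By \eqref{eq:u at q} and \eqref{eq:z on L}, the inertia group at $q_\lambda$ acts nontrivially, so $q_\lambda$ ramifies in $F$.
  Since the $q_\lambda$ can be taken arbitrarily large, the construction yields infinitely many fields.

  It remains to exhibit the subgroup.
  The cocycle $z$ vanishes on $\Gamma_F$, so each $\xi_\lambda$ restricts to zero in $H^1(F,M)$.
  By Proposition \ref{prop:lift} (1), the element $c_n(a_\lambda)-\sum_i\lambda_ic_n(b_i)$ of $K_2(F)$ is killed by $n$, and its image under $h$ is $-\beta(\Res\xi_\lambda)=0$.
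  Theorem \ref{thm:tate} now gives
  \begin{align}\label{eq:table}
    c_n(a_\lambda)=\sum_{i=1}^r\lambda_ic_n(b_i)\quad\text{in $K_2(F)$}
  \end{align}
  for all $\lambda\in\Lambda$.
  Consequently the subgroup $V\subseteq K_2(F)[n]$ generated by $c_n(b_1),\dots,c_n(b_r)$ is exactly the set of the $c_n(a_\lambda)$.
  Since $\ell_j$ splits in $F$, we can embed $F$ into $\Q_{\ell_j}$ and take the tame symbol there.
  Proposition \ref{prop:split} for the field $\Q_{\ell_j}$, together with \eqref{eq:b}, shows that
  \begin{align*}
    \partial_{\ell_j}c_n(b_i)=\zeta^{-\delta_{ij}}\bmod\ell_j .
  \end{align*}
  The residue of $\zeta$ has order $n$.
  Hence $\sum_i\lambda_ic_n(b_i)=0$ only if $n$ divides every $\lambda_i$, and $V\cong(\Z/n\Z)^r$.
\end{proof}

\begin{remark}
  Let $p$ be an odd prime.
  From $\Phi_p(a^{-1})=a^{1-p}\Phi_p(a)$ and $2\{a,a\}=0$ we get
  \begin{align}\label{eq:inverse}
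    c_p(a^{-1})=-c_p(a).
  \end{align}
  Also $c_p(-1)=0$.
  For $n=p\geq5$ and $r=1$ it is therefore enough to impose \eqref{eq:table} for $2\leq\lambda\leq(p-1)/2$.
  The same proof then gives totally real fields of degree $p^{(p-3)/2}$ with a cyclotomic subgroup of order $p$.
\end{remark}

\subsection{Extensions of degree prime to $p$}
The subgroups in Theorem \ref{thm:main} are detected by tame symbols.
We can treat arbitrary subgroups, including subgroups of the tame kernel, by a different choice of extension.

Following Pop \cite{Pop}, a field $F$ is called \emph{large} if every smooth irreducible curve over $F$ that has an $F$-rational point has infinitely many.
Local fields are large.
So is every field of characteristic zero whose absolute Galois group is a pro-$p$ group, as Colliot-Th\'el\`ene observed in \cite[Introduction]{CT} (see also \cite{Jarden}).
For local fields, results of the following kind are due to Xu and Qin \cite{XuQin} and Guo \cite{Guo}.

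\begin{theorem}\label{thm:large}
  Let $F$ be a large field of characteristic zero containing a primitive $n$th root of unity $\zeta$.
  Then $G_n(F)=K_2(F)[n]$.
\end{theorem}
\begin{proof}
  The inclusion $G_n(F)\subseteq K_2(F)[n]$ follows from Proposition \ref{prop:split}.
  Conversely, by \eqref{eq:suslin}, an element of $K_2(F)[n]$ has the form $\{\zeta,b\}$.
  Consider the plane curve
  \begin{align*}
    y^n=bD_\zeta(x).
  \end{align*}
  The right-hand side has a simple zero at $x=\zeta^{-1}$.
  Hence the curve is geometrically irreducible by Eisenstein's criterion, and $(\zeta^{-1},0)$ is a smooth rational point.
  Since $F$ is large, there is a rational point $(a,y)$ with $a\Phi_n(a)\neq0$.
  Proposition \ref{prop:split} gives $c_n(a)=-\{\zeta,y^n/b\}=\{\zeta,b\}$.
\end{proof}

\begin{corollary}\label{cor:prime to p}
  Let $k$ be a field of characteristic zero, $p$ an odd prime, and $V$ a finite subgroup of $K_2(k)[p]$.
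  There is a finite extension $F/k$ of degree prime to $p$ such that $V$ maps isomorphically onto a subgroup of $K_2(F)$ contained in $G_p(F)$.
\end{corollary}
\begin{proof}
  Let $k'$ be the fixed field of a Sylow pro-$p$ subgroup of $\Gamma_k$.
  It is large, and it contains $\mu_p$ because $[k'(\mu_p):k']$ is a power of $p$ dividing $p-1$.
  By Theorem \ref{thm:large}, each $x\in V$ equals $c_p(a_x)$ in $K_2(k')$ for some $a_x\in k'$.
  Since $K_2$ commutes with directed unions, these finitely many equalities hold in a finite subextension $F$ of $k'/k$.
  The degree $[F:k]$ is prime to $p$.
  The composite of $K_2(k)\to K_2(F)$ with the transfer is multiplication by $[F:k]$, so $V\to K_2(F)$ is injective.
\end{proof}

\begin{remark}
  The group $K_2(\Q)[p]\cong\bigoplus_{\ell\equiv1\bmod p}\Z/p\Z$ is infinite.
  For $k=\Q$, the field $k'$ above is thus an algebraic extension of $\Q$ for which $G_p(k')$ is an infinite group.
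\end{remark}

\section{Cyclotomic subgroups of a fixed number field}
\label{section:finiteness}
In this section we fix a number field $F$ and a prime $p$.
Let $\mathrm{ht}(a)$ be the logarithmic Weil height of $a\in F$ relative to $F$, that is, $[F:\Q]$ times the absolute height.
For a finite place $v$, let $Nv$ be the cardinality of its residue field, and put
\begin{align*}
  e_v(a)\coloneqq\max\{0,v(\Phi_p(a))\}.
\end{align*}
By Elkies' argument with Belyi maps \cite{Elkies}, the $abc$ conjecture for $F$ implies that, for every $\varepsilon>0$,
\begin{align}\label{eq:abc}
  \sum_{e_v(a)\geq1}\log Nv\geq(p-3-\varepsilon)\,\mathrm{ht}(a)-O(1)
  \quad\text{for $a\in F$ with $\Phi_p(a)\neq0$}.
\end{align}
Here and below, the implied constants depend only on $F$, $p$, and $\varepsilon$.

\begin{theorem}\label{thm:finite}
  Let $p\geq11$, and assume that \eqref{eq:abc} holds for $\varepsilon=1/4$.
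  Then $G_p(F)$ contains only finitely many subgroups of $K_2(F)$, and all of them are finite.
\end{theorem}
\begin{proof}
  Let $a\in F$ with $a\Phi_p(a)\neq0$.
  We have
  \begin{align*}
    \sum_ve_v(a)\log Nv\leq\mathrm{ht}(\Phi_p(a))\leq(p-1)\,\mathrm{ht}(a)+O(1).
  \end{align*}
  Subtracting \eqref{eq:abc} gives
  \begin{align}\label{eq:multiple}
    \sum_{e_v(a)\geq2}\log Nv\leq(2+\varepsilon)\,\mathrm{ht}(a)+O(1).
  \end{align}
  Using \eqref{eq:abc} once more, we get
  \begin{align}\label{eq:simple}
    \sum_{e_v(a)=1,\ v\nmid p}\log Nv\geq(p-5-2\varepsilon)\,\mathrm{ht}(a)-O(1).
  \end{align}

  We compute the tame symbol at a place $v\nmid p$.
  If $e_v(a)\geq1$, then $a$ is a unit at $v$ whose residue has order $p$, and
  \begin{align}\label{eq:tame}
    \partial_vc_p(a)=a^{e_v(a)}\bmod v.
  \end{align}
  If $e_v(a)=0$, then $\partial_vc_p(a)=1$.
  Indeed, for $v(a)=0$ both entries of the symbol are units, and for $v(a)>0$ we have $\Phi_p(a)\equiv1\bmod v$.
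  The case $v(a)<0$ reduces to the previous one by \eqref{eq:inverse}.

  Let $V\subseteq G_p(F)$ be a subgroup of order $p$.
  For each nonzero $x\in V$, choose $a_x\in F$ with $c_p(a_x)=x$.
  Let $a$ be one of the $a_x$ of largest height, and let $b$ be the one chosen for $2c_p(a)$.
  We claim that $\mathrm{ht}(a)$ is bounded independently of $V$.

  Suppose first that $b\neq a^2$.
  If $v\nmid p$ and $e_v(a)=1$, then $\partial_vc_p(b)=a^2\bmod v$ is nontrivial, so $e_v(b)\geq1$.
  By \eqref{eq:tame}, either $e_v(b)\geq2$ or $v(b-a^2)>0$.
  We have
  \begin{align*}
    \sum_{v(b-a^2)>0}\log Nv\leq\mathrm{ht}(b-a^2)\leq3\,\mathrm{ht}(a)+O(1).
  \end{align*}
  Combining this with \eqref{eq:simple} for $a$ and \eqref{eq:multiple} for $b$, we find that $(p-10-3\varepsilon)\,\mathrm{ht}(a)\leq O(1)$.
  The coefficient is positive, so the claim holds in this case.

  Suppose next that $b=a^2$.
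  The identity $\Phi_p(a^2)=\Phi_p(a)\Phi_p(-a)$ shows that $\Phi_p(-a)\neq0$ and
  \begin{align*}
    2c_p(a)=c_p(a^2)=2c_p(a)+2c_p(-a).
  \end{align*}
  Hence $2c_p(-a)=0$, and by \eqref{eq:tame} there is no $v\nmid p$ with $e_v(-a)=1$.
  The claim now follows from \eqref{eq:simple} applied to $-a$.

  Since $V$ is generated by $c_p(a)$, Northcott's theorem leaves finitely many possibilities for $V$.
  Every nonzero subgroup contained in $G_p(F)$ has exponent $p$, and so is the union of its subgroups of order $p$.
  All such subgroups therefore lie in one finite set.
\end{proof}

\appendix
\section{Local values of the cyclic quantum dilogarithm}
\label{appendix:local}
We prove the approximation property used in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:local}
  Let $S$ be a finite set of primes congruent to $1$ modulo $n$.
  For each $\ell\in S$, fix an embedding $\Q(\zeta)\to\Q_\ell$ and an element $w_\ell\in\Q_\ell^\times$.
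  Then there is a positive integer $a$ such that $D_\zeta(a)\in w_\ell\,\Q_\ell^{\times n}$ for every $\ell\in S$.
\end{proposition}
\begin{proof}
  Fix $\ell\in S$.
  The factor of \eqref{eq:D} with $t=1$ has exponent one, so
  \begin{align*}
    D_\zeta\bigl(\zeta^{-1}(1-u)\bigr)=u\,g(u)
  \end{align*}
  for a polynomial $g\in\Z_\ell[u]$ with $g(0)\neq0$.
  The subgroup $\Q_\ell^{\times n}$ is open in $\Q_\ell^\times$, so $g(u)/g(0)$ is an $n$th power when $u$ is sufficiently small.
  Take $u=\ell^{nN}w_\ell/g(0)$ with $N$ large.
  Then $a_\ell\coloneqq\zeta^{-1}(1-u)$ lies in $\Z_\ell$ and satisfies $D_\zeta(a_\ell)\in w_\ell\,\Q_\ell^{\times n}$.
  By openness, the same holds on a neighborhood of $a_\ell$.
  The Chinese remainder theorem provides a positive integer in all of these neighborhoods.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Browkin}
J.~Browkin.
Elements of small order in $K_2F$.
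In \emph{Algebraic $K$-theory, Part I (Oberwolfach, 1980)}, Lecture Notes in Math. 966, pages 1--6. Springer, 1982.

\bibitem{CGZ}
F.~Calegari, S.~Garoufalidis, and D.~Zagier.
Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 56:383--426, 2023.

\bibitem{CT}
J.-L. Colliot-Th\'el\`ene.
Rational connectedness and Galois covers of the projective line.
\emph{Ann. of Math. (2)}, 151:359--373, 2000.

\bibitem{Elkies}
N.~D. Elkies.
$ABC$ implies Mordell.
\emph{Internat. Math. Res. Notices}, (7):99--109, 1991.

\bibitem{Guo}
X.~Guo.
The torsion elements in $K_2$ of some local fields.
\emph{Acta Arith.}, 127, 2007.

\bibitem{Jarden}
M.~Jarden.
On ample fields.
\emph{Arch. Math. (Basel)}, 80:475--477, 2003.

\bibitem{Pop}
F.~Pop.
Embedding problems over large fields.
\emph{Ann. of Math. (2)}, 144:1--34, 1996.

\bibitem{Qin}
H.~Qin.
The subgroups of finite order in $K_2\mathbb{Q}$.
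In \emph{Algebraic $K$-theory and its applications (Trieste, 1997)}. World Scientific, 1999.

\bibitem{Suslin}
A.~A. Suslin.
Torsion in $K_2$ of fields.
\emph{$K$-Theory}, 1:5--29, 1987.

\bibitem{Tate}
J.~Tate.
Relations between $K_2$ and Galois cohomology.
\emph{Invent. Math.}, 36:257--274, 1976.

\bibitem{XuLiu}
K.~Xu and M.~Liu.
On the torsion in $K_2$ of a field.
\emph{Sci. China Ser. A}, 51, 2008.

\bibitem{XuQin}
K.~Xu and H.~Qin.
A class of torsion elements in $K_2$ of a local field.
\emph{Sci. China Ser. A}, 46, 2003.

\bibitem{XuSun}
K.~Xu and C.~Sun.
Torsion in $K_2$ of fields and the cyclotomic subgroups.
\emph{Dissertationes Math.}, 2018.

\end{thebibliography}
}
\end{document}
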